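# Which regular partition functions have Ramanujan-type congruences?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui and Gu found infinite families of congruences modulo 2 for the ℓ-regular partition function $b_\ell$ when $\ell=2,4,5,8,13,16$. For every $\ell$ and every modulus $M$, we define an explicit union of residue classes $\mathcal G(\ell,M)$. We prove that families of Cui–Gu type cover almost all of this set, and that no congruence $b_\ell(An+B)\equiv0\pmod M$ meets its complement. This determines all pairs $(\ell,M)$ for which a congruence exists. It also proves the conjectures of Keith and Zanello on the non-existence of even progressions.

## 1. Introduction

Let $\ell\ge2$, and let $b_\ell(n)$ be the number of partitions of $n$ with no part divisible by $\ell$. Put
$$N(n)=24n+\ell-1 .$$
A *zero progression modulo $M$* is a set $\{An+B:n\ge0\}$, with $A\ge1$ and $B\ge0$, on which $b_\ell$ is divisible by $M$. The letters $p$ and $r$ denote primes, and $v_p$ is the $p$-adic valuation.

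### 1.1 Known results

**Existence.** Cui and Gu [CG] treated $M=2$ and $\ell\in\{2,4,5,8,13,16\}$. Their principal families say that, for suitable primes $r$, $b_\ell(n)$ is even whenever $v_r(N(n))$ is odd. For $\ell=5$ and $13$, the integer $n$ is restricted to one class modulo 4.

Through the work of many authors, surveyed and extended by Keith and Zanello [KZ1], even progressions are now known for every odd $\ell\le25$ except $15$. Furcy and Penniston [FP] found congruences modulo 3 for several $\ell\equiv1\pmod3$.

There are also general existence results. Gordon and Ono [GO] showed that if $p^{2v_p(\ell)}\ge\ell$, then $b_\ell(n)$ is almost always divisible by any given power of $p$. Their construction, combined with a theorem of Serre [S], yields zero progressions. Treneer [T] produced congruences for weakly holomorphic forms modulo powers of odd primes not dividing the level. Lu and Guo [LG] showed that zero progressions exist for every $\ell$ when $\gcd(M,6)=1$.

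**Non-existence.** Radu [R1, R2] proved that the ordinary partition function has no congruences modulo 2 or 3, and restricted where they can occur modulo larger primes. Ahlgren and Kim [AK] and Andersen [A] extended his results to a class of eta-quotients. They assume a pole at $\infty$, which the generating function of $b_\ell$ does not have. They also impose a coprimality condition between $A$ and the level. Particular progressions can be excluded by [L, GJ, BSS].

Keith and Zanello conjectured that $b_\ell$ has no even progression at all in the following cases:

- $\ell\in\{6,10,14,15,18,20,22,26,27,28\}$ [KZ1];
- $\ell=2^j\ell_0$ with $j\ge1$, $\ell_0$ odd and $2^j<\ell_0$ [KZ2].

To my knowledge these conjectures have remained open, and no classification had been proposed for general odd $\ell$.

### 1.2 New results

For a prime $p$, define the finite set
$$W_p=\{\,du:\ d,u\ge1,\quad d\mid\ell,\quad p\nmid \ell/d,\quad \gcd(u,6)=1,\quad d^2u^2<\ell\,\}.$$
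Call an integer $n\ge0$ ***$p$-polar*** if
$$N(n)\in\Big(\frac{w^2}{\ell}-1\Big)\,\mathbb Z_p^{\times2}\qquad\text{for some }w\in W_p ,$$
where $\mathbb Z_p^{\times2}$ is the group of squares of $p$-adic units. This condition depends only on $n$ modulo a power of $p$.

For $M\ge2$, let $\mathcal G(\ell,M)$ be the set of $n\ge0$ that are not $p$-polar for any $p\mid M$. It is a union of residue classes modulo a power of $M$.

**Theorem 1.** *Let $B$ be $p$-polar and let $A\ge1$ be arbitrary. Then $p\nmid b_\ell(An+B)$ for infinitely many $n$. If $p=2$, the number of such $n\le X$ is $\gg_{\ell,A,B}\sqrt X/\log\log X$ for large $X$.*

**Theorem 2.** *Let $\ell,M\ge2$. For every prime $r\nmid6\ell M$ there is an even integer $\omega=\omega_r\ge2$ such that, for all $n\in\mathcal G(\ell,M)$,*
$$b_\ell(n)\equiv0\pmod M\qquad\text{if }\ v_r(N(n))\equiv-1\pmod{\omega},\tag{1}$$
$$b_\ell\Big(r^{\omega}n+\frac{(\ell-1)(r^{\omega}-1)}{24}\Big)\equiv b_\ell(n)\pmod M.\tag{2}$$
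*One may take $\omega_r=2$ for all $r$ in a set $\mathcal R(\ell,M)$ of primes of positive density.*

With $\omega=2$, (1) has exactly the shape of the Cui–Gu families. Theorem 1 shows that the set $\mathcal G(\ell,M)$ cannot be enlarged by any residue class.

**Corollary 3.** *Every zero progression modulo $M$ is contained in $\mathcal G(\ell,M)$. The zero progressions cover $\mathcal G(\ell,M)$ up to a set of density zero. If $\mathcal G(\ell,M)\neq\emptyset$, there are infinitely many pairwise non-nested zero progressions.*

**Theorem 4.** *The function $b_\ell$ has a zero progression modulo $M$ if and only if both of the following conditions hold.*

**(i)** *If $2\mid M$, then one of the following is true:*

- *$\ell\equiv1\pmod 8$;*
- *$\ell=2^j\ell_0$ with $\ell_0$ odd and $2^j>\ell_0$;*
- *$\ell$ is one of the 21 numbers*
$$3,5,7,11,13,19,21,23,29,37,45,53,61,77,85,101,109,125,133,149,157.$$

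**(ii)** *If $3\mid M$, then either $\ell\equiv1\pmod3$, or $\ell=3^j\ell_0$ with $3\nmid\ell_0$ and $3^j>\ell_0$.*

*For the 21 sporadic values, the set $\mathcal G(\ell,2^k)$, $k\geq1$, consists of the following classes.*

| $\ell$ | $n \bmod 4$ |
|---|---|
| 3, 11, 19 | 0, 2 |
| 7, 23 | 1, 3 |
| 5 | 0, 1, 2 |
| 13 | 0, 2, 3 |
| 21 | 0, 1 |
| 29 | 0, 3 |
| 37 | 1, 2 |
| 45 | 3 |
| 53, 85, 101, 133, 149 | 2 |
| 61, 77, 109, 125, 157 | 0 |

Theorem 4 proves both of the Keith–Zanello conjectures stated above. It also shows, for example, that the number $b_2(n)$ of partitions into distinct parts has no congruence modulo 3.

Here is a sample new family. For $k,\alpha\ge1$, $r\in\mathcal R(157,2^k)$, $1\le i<r$ and $n\ge0$,
$$b_{157}\Big(4r^{2\alpha}n+\frac{(8i+13r)r^{2\alpha-1}-13}{2}\Big)\equiv0\pmod{2^k}.$$

The new contributions are Theorem 1, the validity of Theorem 2 on the whole of $\mathcal G(\ell,M)$ for all $\ell$ and $M$, and the resulting classification. Keith and Zanello also conjecture that the odd values have density $1/2$ in the cases they list, and we do not prove this. Our set $\mathcal R$ is defined by a Chebotarev condition, so it is less explicit than the sets of primes in the six cases of [CG].

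**Method.** The use of the $q$-expansion principle, and the idea of Lemma 7, come from Radu [R1]. Removing poles with an eta-quotient congruent to 1 follows [GO, T]. The Chebotarev argument is Serre's, and the periodicity of the Hecke recursion is a standard device (compare [Ra]). The main new step is to keep track of every term of the principal parts, and not only the leading one. Within a given $p$-adic square class, the most negative exponent cannot cancel. No machine computation is used.

## 2. Expansions at the cusps

Write $e(x)=e^{2\pi ix}$, $q^\nu=e(\nu z)$, $\Delta=\eta^{24}$ and $T^x=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. The entries of a matrix called $\gamma$ are always
$$\gamma=\begin{pmatrix}\alpha&\beta\\ \kappa&\delta\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z).$$

A *modular function of level $L$* is a holomorphic function $H$ on the upper half-plane that is invariant under $\Gamma(L)$ and meromorphic at the cusps. It has an expansion $\sum_{\nu\in L^{-1}\mathbb Z}a(\nu)q^\nu$. The function $H\circ\gamma$ again has level $L$. For $x\in\mathbb Q$, the translate $H(z+x)$ is a modular function of some level.

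Put
$$t_n=\frac{N(n)}{24},\qquad \mu(w)=\frac1{24}\Big(\frac{w^2}{\ell}-1\Big),\qquad F(z)=\frac{\eta(\ell z)}{\eta(z)}=\sum_{n\ge0}b_\ell(n)q^{t_n}.$$
Thus $n$ is $p$-polar exactly when $t_n\in\mu(w)\mathbb Z_p^{\times2}$ for some $w\in W_p$.

By the standard criterion for eta-quotients [O, Theorem 1.64], $f(z)=F(24z)$ is weakly holomorphic of weight 0 on $\Gamma_0(576\ell)$, with character $\chi=\left(\frac{\ell}{\cdot}\right)$. In particular $F$ is a modular function. So is
$$G_{A,B}(z)=\sum_{\substack{n\ge0\\ n\equiv B\ (A)}}b_\ell(n)q^{t_n}=\frac1A\sum_{h=0}^{A-1}e\Big(-\frac{t_Bh}{A}\Big)F\Big(z+\frac hA\Big).\tag{3}$$

**Lemma 5.** *Let $\gamma\in\mathrm{SL}_2(\mathbb Z)$ and $d=\gcd(\kappa,\ell)$. The part of $F\circ\gamma$ with negative exponents is*
$$\sqrt{d/\ell}\sum_{\substack{u\ge1,\ \gcd(u,6)=1\\ d^2u^2<\ell}}\zeta_u\,q^{\mu(du)},$$
*where the $\zeta_u$ are roots of unity. If $\ell\mid\kappa$, then $F\circ\gamma=\zeta F$ for a root of unity $\zeta$.*

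*Proof.* Since $\gcd(\ell\alpha,\kappa)=d$, we can write
$$\begin{pmatrix}\ell&0\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}d&y\\0&\ell/d\end{pmatrix},\qquad \gamma'\in\mathrm{SL}_2(\mathbb Z),\quad y\in\mathbb Z,\quad 0\le y<\ell/d.$$
Apply the transformation law of $\Delta$ to $F^{24}=\Delta(\ell z)/\Delta(z)$ and take 24th roots. This gives
$$F(\gamma z)=\zeta\sqrt{d/\ell}\ \frac{\eta\big((d^2z+dy)/\ell\big)}{\eta(z)},\qquad \zeta^{24}=1 .$$
The first claim follows from $\eta=\sum_{u\ge1}\left(\frac{12}{u}\right)q^{u^2/24}$ and $1/\eta=q^{-1/24}(1+O(q))$. If $d=\ell$, then $y=0$, which gives the second. ∎

For a compact open set $U\subset\mathbb Q_p$ and a modular function $H=\sum a(\nu)q^\nu$, put
$$H_U=\sum_{\nu\in U}a(\nu)q^\nu .$$

**Lemma 6.** *Let $H$ be a modular function of level $L$.*

*(a) If $x\in\mathbb Q$ and $\kappa x,\ \kappa x^2\in L\mathbb Z$, then $H(\gamma z+x)=(H\circ\gamma)(z+\delta^2x)$.*

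*(b) Let $U\subset\mathbb Q_p$ be compact and open. Then $H_U$ is a modular function, and for all sufficiently large $m$,*
$$H_U\circ\gamma=(H\circ\gamma)_{\delta^{-2}U}\qquad\text{for all }\gamma\in\Gamma_0(p^m).$$

*Proof.* (a) Using $\alpha\delta-\beta\kappa=1$, we find
$$T^x\gamma\,T^{-\delta^2x}=\begin{pmatrix}\alpha+\kappa x&\ \beta-\beta\delta\kappa x-\delta^2\kappa x^2\\ \kappa&\delta-\delta^2\kappa x\end{pmatrix}.$$
This matrix is integral and congruent to $\gamma$ modulo $L$. Hence $T^x\gamma\in\Gamma(L)\,\gamma\,T^{\delta^2x}$.

(b) Write $L=p^sL'$ with $p\nmid L'$. Choose $a\ge0$ with $U+p^a\mathbb Z_p=U$. The indicator function of $U$, restricted to $L^{-1}\mathbb Z$, factors through the cyclic group $L^{-1}\mathbb Z/(p^a/L')\mathbb Z$ of order $p^{a+s}$. The characters of this group are
$$\nu\mapsto e(\nu x_h),\qquad x_h=hL'/p^a,\qquad 0\le h<p^{a+s}.$$
So there are constants $c_h$ with $1_U(\nu)=\sum_hc_he(\nu x_h)$ for all $\nu\in L^{-1}\mathbb Z$. It follows that $H_U(z)=\sum_hc_hH(z+x_h)$, which is a modular function.

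Let $m\ge\max(1,2a+s)$ and $\gamma\in\Gamma_0(p^m)$. Part (a) applies to each $x_h$, so
$$H_U(\gamma z)=\sum_hc_h\,(H\circ\gamma)(z+\delta^2x_h).$$
The right side is obtained from $H\circ\gamma$ by multiplying the coefficient of $q^\nu$ by $1_U(\delta^2\nu)$. ∎

We use the following form of the $q$-expansion principle. Fix an extension of $v_p$ to $\overline{\mathbb Q}$. The valuation of a series means the infimum of the valuations of its coefficients.

**Theorem** (Deligne–Rapoport [DR, VII, Corollaries 3.12 and 3.13]; see also [A, §2]). *Let $g\in M_k(\Gamma(L))$ have Fourier coefficients in $\mathbb Z[e(1/L)]$. Let $s=v_p(L)$ and $\gamma\in\Gamma_0(p^s)$. Then $g|_k\gamma$ has coefficients in $\mathbb Q(e(1/L))$, and $v_p(g|_k\gamma)=v_p(g)$.*

Applying this to $G\Delta^i$ for large $i$ gives the following consequence.

> **(Q)** If a modular function $G$ has all its coefficients in $p\mathbb Z$, then for all sufficiently large $m$ and all $\gamma\in\Gamma_0(p^m)$, every coefficient of $G\circ\gamma$ has positive valuation.

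## 3. Proof of Theorem 1

**Lemma 7.** *Suppose $p\mid b_\ell(n)$ for all $n\ge0$ with $n\equiv B\pmod A$. Let $A^*$ be the largest divisor of $A$ that is coprime to $\gcd(\ell,6)$. Then $p\mid b_\ell(n)$ for all $n\ge0$ with $n\equiv B\pmod{A^*}$.*

*Proof.* Let $L$ be a level of $F$. Put $\kappa=6\ell LA^2p^m$, with $m$ so large that (Q) applies to $G_{A,B}$. Fix $n\ge0$ with $n\equiv B\pmod{A^*}$. We first find an integer $\delta$ with
$$\gcd(\delta,\kappa)=1,\qquad \delta^2N(n)\equiv N(B)\pmod{24A}.\tag{4}$$
By the Chinese remainder theorem, it suffices to work at each prime $r\mid\kappa$.

- If $r\mid\gcd(\ell,6)$, then $N(n)$ and $N(B)$ are $r$-adic units that are congruent modulo 24. So $N(B)/N(n)$ is a square in $\mathbb Z_r^\times$. Take $\delta$ to be $r$-adically close to a square root.
- Otherwise $v_r(24A)=v_r(24A^*)\le v_r(N(n)-N(B))$. Take $\delta$ to be $r$-adically close to 1.

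Choose $\gamma$ with bottom row $(\kappa,\delta)$. By (3), Lemma 6(a) and Lemma 5,
$$G_{A,B}(\gamma z)=\frac{\zeta}{A}\sum_{h=0}^{A-1}e\Big(-\frac{t_Bh}A\Big)F\Big(z+\frac{\delta^2h}A\Big)$$
for a root of unity $\zeta$. By (4), $\delta^2t_n-t_B\in A\mathbb Z$. The coefficient of $q^{t_n}$ is therefore $\zeta b_\ell(n)$, and (Q) gives $p\mid b_\ell(n)$. ∎

*Proof of Theorem 1.* Suppose that $B$ is $p$-polar and that $p\mid b_\ell(n)$ for all sufficiently large $n\equiv B\pmod A$.

**Step 1: reductions.** Being $p$-polar is a periodic condition. We may therefore replace $B$ by a $p$-polar integer in the same class modulo $A$ that is larger than all the exceptions. Next replace $A$ by a multiple of $A$ exceeding $B$. Then $p\mid b_\ell(n)$ for all $n\ge0$ with $n\equiv B\pmod A$. By Lemma 7, we may also assume that
$$\gcd(A,\ell,6)=1.$$

Write $A=p^aA_0$ with $p\nmid A_0$, and set
$$H=G_{A_0,B},\qquad U=t_B+p^a\mathbb Z_p .$$
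Then $H_U=G_{A,B}$, so all coefficients of $H_U$ lie in $p\mathbb Z$.

**Step 2: choice of a cusp.** Let $w$ be the **least** element of $W_p$ such that $t_B\in\mu(w)\mathbb Z_p^{\times2}$. Write $w=du$ as in the definition of $W_p$. By moving prime factors from $d$ to $u$, we may assume that every prime factor of $d$ divides $6p$. Each such prime either equals $p$ or divides $\gcd(\ell,6)$. Hence $\gcd(d,A_0)=1$.

Take $m\ge1$ so large that Lemma 6(b) applies to $H$ and $U$, and (Q) applies to $H_U$. Put $\kappa=p^md$. Since $p\nmid\ell/d$,
$$\gcd(\kappa,\ell)=d,\qquad\gcd(\kappa,A_0)=1 .$$
Since $t_B/\mu(w)\in\mathbb Z_p^{\times2}$ and $U$ is a neighbourhood of $t_B$, there is an integer $\delta$ coprime to $\kappa$ with $\delta^2\mu(w)\in U$. Choose $\gamma$ with bottom row $(\kappa,\delta)$.

Let $C$ be the coefficient of $q^{\mu(w)}$ in $H\circ\gamma$. By Lemma 6(b), it is also the coefficient of $q^{\mu(w)}$ in $H_U\circ\gamma$. So (Q) gives
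$$v_p(C)>0.\tag{5}$$

**Step 3: computation of $C$.** Writing the fractions in (3) in lowest terms, we have
$$H(\gamma z)=\frac1{A_0}\sum_{c\mid A_0}\ \sum_{\substack{0\le h<c\\ \gcd(h,c)=1}}e\Big(-\frac{t_Bh}c\Big)F\Big(\gamma z+\frac hc\Big).\tag{6}$$

Fix $c$ and $h$. A prime dividing $c$ does not divide $h\kappa$, and a prime dividing $\kappa$ does not divide $c\alpha$. Hence $c\alpha+h\kappa$ and $c\kappa$ are coprime. They form the first column of some $\sigma\in\mathrm{SL}_2(\mathbb Z)$. This column is $c$ times the first column of $T^{h/c}\gamma$, so
$$T^{h/c}\gamma=\sigma\begin{pmatrix}1/c&y\\0&c\end{pmatrix}\quad\text{for some }y\in\mathbb Q.$$
Therefore
$$F\Big(\gamma z+\frac hc\Big)=(F\circ\sigma)\Big(\frac z{c^2}+\frac yc\Big).$$

The number $d'=\gcd(c\kappa,\ell)$ is a multiple of $d$, so $p\nmid\ell/d'$. By Lemma 5, every negative exponent in this term has the form $\mu(w')/c^2$ with $w'\in W_p$.

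Suppose that $\mu(w')/c^2=\mu(w)$. Since $p\nmid c$, we get $t_B\in\mu(w')\mathbb Z_p^{\times2}$. By minimality, $w'\ge w$. Hence
$$c^2=\frac{\ell-w'^2}{\ell-w^2}\le1,$$
and so $c=1$.

Thus only the term $c=1$, $h=0$ of (6) contributes to $C$. By Lemma 5,
$$C=A_0^{-1}\,\zeta_u\sqrt{d/\ell}.$$
Neither $A_0$ nor $\ell/d$ is divisible by $p$, so $v_p(C)=0$. This contradicts (5) and proves the first assertion.

**Step 4: the lower bound for $p=2$.** We use a theorem of Bellaïche, Green and Soundararajan [BGS, Theorem 1]. It states that if a weakly holomorphic form of half-integral weight on some $\Gamma_1(L)$ has integer coefficients and is not constant modulo 2, then $\gg\sqrt X/\log\log X$ of its coefficients of index at most $X$ are odd.

Return to the original $A$ and $B$. The modular function $G_{A,B}(24z)$ is invariant under $z\mapsto z+1$, hence under some $\Gamma_1(L)$. We have just shown that it has infinitely many odd coefficients. Apply the theorem to its product with the weight $1/2$ form $\sum_{i\in\mathbb Z}q^{i^2}\equiv1\pmod2$. ∎

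## 4. Proofs of Theorem 2 and Corollary 3

**Proposition 8.** *For every prime power $p^k$ there are an integer $m\ge1$, an even weight $\lambda\ge12$, and a holomorphic modular form $g\in M_\lambda(\Gamma_0(576\ell p^m),\chi)$ with integer coefficients such that*
$$g\equiv\sum_{n\text{ not }p\text{-polar}}b_\ell(n)q^{N(n)}\pmod{p^k}.$$

*Proof.* The set
$$V=\tfrac1{24}\mathbb Z_p\ \setminus\bigcup_{w\in W_p}\mu(w)\mathbb Z_p^{\times2}$$
is compact, open and stable under multiplication by $\mathbb Z_p^{\times2}$. The series in the statement is $F_V(24z)=f_{24V}(z)$.

Choose $m\ge\max(1,v_p(\ell))$ so large that Lemma 6(b) applies both to $(F,V)$ and to $(f,24V)$. Then
$$f_{24V}\circ\gamma=(f\circ\gamma)_{24V}=\chi(\delta)f_{24V}\qquad\text{for }\gamma\in\Gamma_0(576\ell p^m).\tag{7}$$

Now let $\gamma\in\Gamma_0(p^m)$. Then $F_V\circ\gamma=(F\circ\gamma)_V$, and $d=\gcd(\kappa,\ell)$ satisfies $p\nmid\ell/d$. By Lemma 5, every negative exponent of $F\circ\gamma$ equals $\mu(w)$ for some $w\in W_p$, and so lies outside $V$. Hence $F_V$ has no pole at any cusp whose denominator is divisible by $p^m$.

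To handle the other cusps, put
$$E(z)=\Delta(z)^{p^m}/\Delta(p^mz).$$
This form has weight $12(p^m-1)$ on $\Gamma_0(p^m)$, and $E\in1+pq\mathbb Z[[q]]$. If $\gamma\in\mathrm{SL}_2(\mathbb Z)$ and $\gcd(\kappa,p^m)=p^i$, the matrix factorization in Lemma 5 shows that the leading exponent of $E|\gamma$ is $p^m-p^{2i-m}$. This is zero for $i=m$ and positive for $i<m$.

Consequently, if $J$ is a sufficiently large multiple of $p^k$, then $F_VE^J$ is holomorphic at every cusp and $E^J\equiv1\pmod{p^k}$. By (7), the form $g(z)=F_V(24z)E(24z)^J$ has the required properties. ∎

*Proof of Theorem 2.* For each $p^k\,\|\,M$, let $g_p=\sum_x a_p(x)q^x$ be the form given by Proposition 8. Then
$$a_p(N(n))\equiv b_\ell(n)\pmod{p^k}\qquad\text{for }n\in\mathcal G(\ell,M).$$

Let $r\nmid6\ell M$ and let $\omega$ be even. The integer $n'=r^\omega n+(\ell-1)(r^\omega-1)/24$ satisfies $N(n')=r^\omega N(n)$. So $n'\in\mathcal G(\ell,M)$ whenever $n\in\mathcal G(\ell,M)$. It therefore suffices to find an even $\omega$ such that, for each $p^k\,\|\,M$ and all $x\ge1$,
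$$\begin{aligned}a_p(r^\omega x)&\equiv a_p(x)&&\pmod{p^k},\\ a_p(x)&\equiv0&&\pmod{p^k}\quad\text{if }v_r(x)\equiv-1\pmod\omega.\end{aligned}\tag{8}$$

**Every prime $r\nmid 6\ell M$.** Fix $p$, let $\lambda$ be the weight of $g_p$, and put $\epsilon=\chi(r)r^{\lambda-1}$. The Hecke operator $T_r$ acts on coefficients by
$$a(x)\mapsto a(rx)+\epsilon\,a(x/r),$$
where $a(x/r)=0$ if $r\nmid x$.

Let $\Lambda$ be the set of reductions modulo $p^k$ of the forms in $M_\lambda(\Gamma_0(576\ell p^m),\chi)$ with integer coefficients. It is a finite group, stable under $T_r$. Let $X_i\in\operatorname{End}(\Lambda)$ be induced by $T_{r^i}$, and put $X_{-1}=0$. Then
$$X_{i+1}=T_rX_i-\epsilon X_{i-1}\qquad(i\ge0).$$

Since $p\nmid\epsilon$, the map $(X,Y)\mapsto(Y,T_rY-\epsilon X)$ permutes the finite set $\operatorname{End}(\Lambda)^2$. The sequence $(X_i)_{i\ge-1}$ is therefore purely periodic. For $r\nmid x$, the coefficient of $q^x$ in $T_{r^i}g_p$ is $a_p(r^ix)$. Thus (8) holds whenever $\omega$ is a multiple of the period. Take $\omega$ to be an even common multiple of the periods for all $p\mid M$.

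**Primes with $\omega=2$.** Each of our spaces has a basis of forms with algebraic integer coefficients that are eigenforms for all $T_r$ with $r$ not dividing the level. So there are an integer $D\ge1$ and a number field $K$ such that each $Dg_p$ is a finite sum of such eigenforms with coefficients in $\mathcal O_K$.

For each of these eigenforms and each prime $\mathfrak l\mid DM$ of $K$, there is a continuous odd representation
$$\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_2(\mathcal O_{K,\mathfrak l}),$$
unramified at almost all $r$, whose trace at $\operatorname{Frob}_r$ is the $T_r$-eigenvalue. For cusp forms this is Deligne's theorem (see [DS, Théorème 6.1]). For Eisenstein series the representation is a sum of two characters, after enlarging $K$ if necessary.

Choose a finite Galois extension of $\mathbb Q$ that contains $e(1/(4\ell M))$ and through which all these representations factor modulo $DM$. Let $\mathcal R(\ell,M)$ be the set of sufficiently large primes whose Frobenius class in this extension is that of complex conjugation. By Chebotarev's theorem, it has positive density.

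Let $r\in\mathcal R(\ell,M)$. Complex conjugation has trace zero, so all the $T_r$-eigenvalues are divisible by $DM$. Hence $T_rg_p\equiv0\pmod M$.

Moreover $r\equiv-1\pmod{4\ell M}$. This gives $\chi(r)=1$ and, since $\lambda$ is even, $\epsilon\equiv-1\pmod M$. Therefore $a_p(rx)\equiv a_p(x/r)\pmod{p^k}$ for all $x\ge1$. This implies (8) with $\omega=2$. ∎

*Proof of Corollary 3.* Every member of a zero progression is the first member of another zero progression. By Theorem 1, it lies in $\mathcal G(\ell,M)$.

Let $P$ be a power of $M$ that is a period of $\mathcal G(\ell,M)$. Suppose that $n\in\mathcal G(\ell,M)$ and $v_r(N(n))=1$ for some $r\in\mathcal R=\mathcal R(\ell,M)$. By (1), the class of $n$ modulo $Pr^2$ is a zero progression.

For every $y$, the integers $n$ with no such $r$ have upper density at most
$$\prod_{r\in\mathcal R,\ r\le y}\Big(1-\frac{r-1}{r^2}\Big).$$
This tends to 0 as $y\to\infty$, because $\sum_{r\in\mathcal R}1/r$ diverges.

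Finally, suppose $\mathcal G(\ell,M)\neq\emptyset$. By the Chinese remainder theorem, each $r\in\mathcal R$ gives a zero progression with modulus $Pr^2$. None of these moduli divides another, so the progressions are pairwise non-nested. ∎

## 5. Proof of Theorem 4

By Corollary 3 and the Chinese remainder theorem, a zero progression modulo $M$ exists if and only if $\mathcal G(\ell,p)\ne\emptyset$ for every $p\mid M$. Recall that $\mathbb Z_2^{\times2}=1+8\mathbb Z_2$ and $\mathbb Z_3^{\times2}=1+3\mathbb Z_3$.

**Case 1: $p\ge5$; or $p=3$ and $\ell\equiv1\pmod 3$; or $p=2$ and $\ell\equiv1\pmod 8$.** Here $v_p(24n+\ell-1)$ is unbounded as $n$ varies. It is bounded on the $p$-polar integers, since $W_p$ is finite. So $\mathcal G(\ell,p)\neq\emptyset$.

**Case 2: $p\in\{2,3\}$ and $p\mid\ell$.** Write $\ell=p^j\ell_0$ with $p\nmid\ell_0$. Every element of $W_p$ is a multiple of $p^j$ and is less than $\sqrt\ell$.

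If $p^j>\ell_0$, then $W_p=\emptyset$ and no integer is $p$-polar.

If $p^j<\ell_0$, then $w=p^j\in W_p$. Work modulo 8 if $p=2$, and modulo 3 if $p=3$. Since $\ell_0^2\equiv1$, we have
$$\frac{w^2}{\ell}-1=\frac{p^j}{\ell_0}-1\equiv\ell-1\equiv N(n).$$
These numbers are $p$-adic units, so every $n$ is $p$-polar.

**Case 3: $p=3$ and $\ell\equiv2\pmod3$.** Here $1\in W_3$, and $1/\ell-1\equiv1\equiv N(n)\pmod3$. So every $n$ is 3-polar.

**Case 4: $p=2$ and $\ell\equiv3,5,7\pmod8$.** Here $W_2$ consists of the positive odd integers $w<\sqrt\ell$ with $v_3(w)\le v_3(\ell)$.

Put $i=v_2(\ell-1)\in\{1,2\}$. Both $N(n)$ and $w^2-\ell$ have 2-adic valuation $i$. Hence $N(n)\in(w^2/\ell-1)\mathbb Z_2^{\times2}$ if and only if
$$\ell(24n+\ell-1)\equiv w^2-\ell\pmod{2^{i+3}}.$$
Since $3\ell\equiv-1\pmod{2^i}$, this is equivalent to
$$n\equiv\frac{\ell^2-1}8-\frac{w^2-1}8\pmod{2^i}.\tag{9}$$
So $\mathcal G(\ell,2)$ is empty exactly when the numbers $(w^2-1)/8$, for $w\in W_2$, cover all classes modulo $2^i$. Their first values are as follows.

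| $w$ | 1 | 3 | 5 | 7 | 9 | 11 | 13 |
|---|---|---|---|---|---|---|---|
| $(w^2-1)/8 \bmod 4$ | 0 | 1 | 3 | 2 | 2 | 3 | 1 |

Suppose $\ell\equiv3\pmod4$, so that $i=1$. The even class always occurs. The odd class occurs exactly when $\ell>25$, or when $3\mid\ell$ and $\ell>9$. Hence $\mathcal G(\ell,2)\ne\emptyset$ exactly for
$$\ell=3,7,11,19,23.$$

Suppose $\ell\equiv5\pmod8$, so that $i=2$.

- Class 0 always occurs.
- Class 3 occurs exactly when $\ell>25$.
- Class 2 occurs exactly when $\ell>49$.
- Class 1 occurs exactly when $\ell>169$ or $3\mid\ell$. (In the latter case $\ell\ge21$, so $3\in W_2$.)

Hence $\mathcal G(\ell,2)\neq\emptyset$ exactly when $\ell<49$, or when $\ell<169$ and $3\nmid\ell$. These are the values
$$\ell=5,13,21,29,37,45,53,61,77,85,101,109,125,133,149,157.$$

The four cases give conditions (i) and (ii). Removing the classes (9) for each sporadic $\ell$ gives the table in Theorem 4. ∎
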